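\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\begin{center}
{\bf Stein's Method, Long Hooks, and Zeros of Characters of the Symmetric Group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}: We find the joint distribution of the numbers of hooks of several large lengths in a uniform random partition of $N$. It is an explicit compound Poisson law, up to an error which is a negative power of $N$. This solves a problem raised by Peluse and Soundararajan. It gives asymptotic formulas, with power saving errors, for the numbers of zeros of types II and III in the character table of $S_N$. We also show that Stanley's vanishing criterion misses at least $(\pi^2-4+o(1))p(N)^2/(\log N)^3$ zeros, and we find the limit law of the least integer which is not a hook length.

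\begin{center}
2020 Mathematics Subject Classification: 05A17 (primary), 20C30, 60C05 (secondary)
\end{center}

\begin{center}
Key words and phrases: Stein's method, hook length, core partition, character table.
\end{center}

\section{Introduction}

Stein's method for Poisson approximation reduces the study of many rare dependent events to estimates involving two events at a time. It gives explicit error terms and needs no generating function. Accounts can be found in \cite{AGG} and \cite{BHJ}. Here we apply it to hook lengths of partitions, and through them to the character table of the symmetric group.

We begin with some definitions. The hook of a box in a Young diagram consists of that box and the boxes directly to its right or directly below it. Let $H_t(\lambda)$ be the number of hooks of $\lambda$ with $t$ boxes, and call $\lambda$ a $t$-core if $H_t(\lambda)=0$. For instance the hook lengths of $(5,2,2)$ are
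\[ \begin{array}{ccccc} 7&6&3&2&1\\ 3&2&&&\\ 2&1&&& \end{array} \]
so this partition is a $4$-core and a $5$-core.

Let $\chi^\lambda(\mu)$ be the value of the irreducible character $\chi^\lambda$ of $S_N$ on the class of cycle type $\mu$. Let $Z(N)$ be the number of zeros among these $p(N)^2$ values. Each of the following conditions forces $\chi^\lambda(\mu)=0$, and each implies the next.
\begin{itemize}
\item Type I: $\lambda$ is a $\mu_1$-core.
\item Type II: $\lambda$ is a $\mu_i$-core for some $i$.
\item Type III (Stanley's criterion, in the form given in \cite{PS}): for some $t$, the number of hook lengths of $\lambda$ divisible by $t$ is less than $\frac1t\sum_{t\mid\mu_i}\mu_i$.
\end{itemize}
Write $Z_I,Z_{II},Z_{III}$ for the numbers of pairs of each type. On the basis of simulations, Miller and Scheinerman \cite{MS} conjectured that $Z(N)\sim 2p(N)^2/\log N$. Peluse and Soundararajan proved the following.

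\begin{theorem}\label{ps} (\cite{PS}) Each of $Z_I(N)$, $Z_{II}(N)$, $Z_{III}(N)$ is equal to
\[ p(N)^2\left(\frac{2}{\log N}+O\left(\frac{(\log\log N)^2}{(\log N)^2}\right)\right). \]
Moreover $Z_{III}(N)-Z_{II}(N)=O(N^{-1/2}p(N)^2)$.
\end{theorem}

The paper \cite{PS} also announces a formula for $Z_I$ with a power saving error, but has none for $Z_{II}$ or $Z_{III}$. Its authors point out that $Z_{II}-Z_I$ comes mostly from pairs in which $\lambda$ is a $\mu_2$-core but not a $\mu_1$-core. They leave the count of these pairs open, because it requires the joint distribution of different hook lengths in a random partition. A single length is well understood: see \cite{GOT} for fixed $t$, and \cite{Ty}, \cite{PS} for $t$-cores with large $t$.

The closest work to ours is the recent preprint \cite{R}, which refines the estimate of $Z_I$ and gives a lower bound for $Z_{II}-Z_I$. It also uses Maya diagrams and the Chen--Stein method. We obtain asymptotic formulas in place of a lower bound, and we find further zeros outside type III.

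Throughout, $N$ is large, $P_N$ is the uniform measure on partitions of $N$, and
\[ L=\frac{\sqrt{6N}}{\pi},\qquad \ell=\log L,\qquad q=e^{-1/L},\qquad y(t)=Lq^t. \]
The largest parts of a random partition have $y(t)$ of order one \cite{EL}. Accordingly we study lengths in
\[ \I=\{t\in\mathbb{Z}: N^{-1/4}\le y(t)\le 4\}. \]
Given $y_1,\dots,y_r>0$ and $S\subseteq\{1,\dots,r\}$, put
\[ \nu_u(S)=\prod_{j\in S}\frac{y_j}{y_j+u}\prod_{j\notin S}\frac{u}{y_j+u}. \]
For $|S|\ge2$ let $m_S=2\int_0^\infty\nu_u(S)\,du$. Define $m_S$ for singletons by requiring that $\sum_{S\ni j}m_S=y_j\log(L/y_j)$ for each $j$. Finally let
\[ F(y_1,\dots,y_r)=\prod_j\left(\frac{y_j}{L}\right)^{y_j}\exp\left(2\int_0^\infty\Big[\prod_j\frac{u}{u+y_j}-1+\sum_j\frac{y_j}{u+y_j}\Big]du\right). \]

\begin{theorem}\label{main} Let $t_1,\dots,t_r$ be distinct elements of $\I$, with $r\le\log N$, and let $y_j=y(t_j)$. Then all $m_S$ are positive, and the following hold with absolute implied constants.
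\begin{enumerate}
\item Let $\Pi_S$, $S\ne\emptyset$, be independent Poisson variables with means $m_S$. The total variation distance between the law of $(H_{t_j})_{j\le r}$ under $P_N$ and the law of $(\sum_{S\ni j}\Pi_S)_{j\le r}$ is $O(N^{-1/10})$.
\item $P_N(H_{t_1}=\cdots=H_{t_r}=0)=F(y_1,\dots,y_r)\,(1+O(N^{-1/10}))$.
\end{enumerate}
\end{theorem}

The counts are not asymptotically independent. Indeed $F(y)=(y/L)^y$, while
\begin{equation}\label{two}
F(x,y)=F(x)F(y)e^{c(x,y)},\qquad c(x,y)=2\int_0^\infty\frac{xy\,du}{(x+u)(y+u)}=\frac{2xy\log(x/y)}{x-y}.
\end{equation}
The reason is that one very long row or column can hold hooks of several of the given lengths.

Let $Z^*(N)$ be the number of pairs in which $\lambda$ is a $\mu_2$-core but not a $\mu_1$-core, and let $Q_r=[N^{-1/4},1]^r$. The next result answers the question of \cite{PS}.

\begin{theorem}\label{zeros}
\begin{enumerate}
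\item Both $Z_{II}(N)/p(N)^2$ and $Z_{III}(N)/p(N)^2$ are equal to
\[ \sum_{1\le r\le\log N}\frac{(-1)^{r-1}}{r!}\int_{Q_r}F(y_1,\dots,y_r)\,dy_1\cdots dy_r+O(N^{-1/10}). \]
\item We have
\[ \frac{Z^*(N)}{p(N)^2}=\iint_{Q_2\cap\{x<y\}}e^{-y}\big(F(y)-F(x,y)\big)\,dx\,dy+O(N^{-1/10}). \]
\item Both $Z^*(N)$ and $Z_{II}(N)-Z_I(N)$ are equal to
\[ \frac{2p(N)^2}{(\log N)^2}\left(1+O\left(\frac{\log\log N}{\log N}\right)\right). \]
\end{enumerate}
\end{theorem}

Passing from type II to type III gains only a polynomially small proportion of the table. The dependence in (\ref{two}) produces many more zeros than that.

\begin{theorem}\label{new}
\[ Z(N)-Z_{III}(N)\ \ge\ \left(\pi^2-4+O\left(\frac{\log\log N}{\log N}\right)\right)\frac{p(N)^2}{(\log N)^3}. \]
\end{theorem}

We prove no upper bound on $Z(N)$, so the conjecture of Miller and Scheinerman remains open.

Since part 2 of Theorem \ref{main} has a relative error, it also applies to very unlikely events. Let $\tau(\lambda)$ be the least $t\geq 1$ for which $\lambda$ is a $t$-core. This statistic is studied by exact methods in \cite{X}, under the name hook mex. Let $u_1<u_2<\cdots$ be a rate one Poisson process on $(0,\infty)$, let
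\[ W=\lim_{z\to\infty}(z+1)\prod_{u_i\le z}\frac{u_i}{u_i+1}, \]
and let $W'$ be an independent copy of $W$.

\begin{theorem}\label{mex} The limit $W$ exists and is positive almost surely. For all real $x$,
\[ \lim_{N\to\infty}P_N\left(\tau>L\ell+\frac{L}{\ell}(\log\ell+x)\right)=E\exp(-e^xWW'). \]
\end{theorem}

The form of Stein's method which we need is the following. Total variation distance means the supremum of the difference of the probabilities of an event.

\begin{theorem}\label{stein} (\cite{AGG}, Theorem 2) Let $(\xi_\alpha)$ be a countable family of indicator variables with $\sum E\xi_\alpha<\infty$. Suppose that for each $\alpha$ there is a set $\Gamma_\alpha\ni\alpha$ such that $\xi_\alpha$ is independent of $(\xi_\beta)_{\beta\notin\Gamma_\alpha}$. Put
\[ b_1=\sum_\alpha\sum_{\beta\in\Gamma_\alpha}E\xi_\alpha\,E\xi_\beta,\qquad b_2=\sum_\alpha\sum_{\beta\in\Gamma_\alpha\setminus\{\alpha\}}E(\xi_\alpha\xi_\beta). \]
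Then $(\xi_\alpha)$ is within total variation distance $2(b_1+b_2)$ of a family of independent Poisson variables with the same means.
\end{theorem}

Two difficulties stand in the way of using Theorem \ref{stein}. Fixing the size of the partition makes all hooks dependent, and the hooks occur in clumps. For the first, we show that the long hooks can be found by inspecting only a small, randomly chosen part of the boundary of the diagram. For the second, we attach each hook to one of its ends and count clumps instead of hooks.

The paper is arranged as follows. Section \ref{maya} replaces $P_N$ by a product measure. Section \ref{lemmas} gathers facts about partitions and characters. Section \ref{hooks} proves Theorem \ref{main}. Section \ref{count} proves Theorems \ref{zeros} and \ref{new}, and Section \ref{least} proves Theorem \ref{mex}. The notation $f\ll g$ means $f=O(g)$.

\section{Maya diagrams and independent sites}\label{maya}

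The Maya diagram of $\lambda$ has a bead at each site $\lambda_i-i$, $i\ge1$, and a gap at every other integer. Hooks of length $t$ correspond to pairs $(x,x-t)$ with a bead at $x$ and a gap at $x-t$. Removing the associated rim hook moves the bead into the gap \cite{JK}. We use the word hook for such a pair in any configuration of beads.

Let $\eta_k$ be the indicator of a bead at $k$. Under the measure $P$, the $\eta_k$ are independent with
\[ P(\eta_k=1)=p_k=\frac{1}{1+e^{k/L}}. \]
A defect is a bead at $k\ge0$ or a gap at $k<0$. Site $k$ is a defect with probability $p_{|k|}\le q^{|k|}$, so there are finitely many defects. Put
\[ C=\sum_k(\eta_k-1_{k<0}),\qquad M=\sum_kk(\eta_k-1_{k<0}). \]
The configurations with $C=0$ and $M=N$ are exactly the Maya diagrams of partitions of $N$. A configuration has probability $q^M/\prod_{k\in\mathbb{Z}}(1+q^{|k|})$, so $P$ conditioned on $C=0,M=N$ is $P_N$. Such conditioning arguments are standard for random partitions; see Fristedt \cite{Fr}.

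The logarithm of the product above is $\pi^2L/6+O(1)$. The Hardy--Ramanujan formula
\begin{equation}\label{hr}
p(n)=\frac{e^{\pi\sqrt{2n/3}}}{4\sqrt3\,n}\,(1+O(n^{-1/2}))
\end{equation}
therefore gives
\begin{equation}\label{point}
P(C=0,M=N)\asymp L^{-2}.
\end{equation}

We will also use two facts about hooks under $P$. Since $p_x\le e^{-x/L}$ and $1-p_x\le e^{x/L}$, and since $(e^{t/L}-1)p_x(1-p_{x-t})=p_{x-t}-p_x$,
\begin{equation}\label{mean}
P\big((x,x-t)\text{ is a hook}\big)\le q^t,\qquad EH_t=\frac{t}{e^{t/L}-1}.
\end{equation}

For $D\subseteq\mathbb{Z}$, let $C_D,M_D$ be the sums defining $C,M$ restricted to $D$. Write $e(z)=e^{2\pi iz}$, and let $\|z\|$ be the distance from $z$ to the nearest integer.

\begin{lemma}\label{fourier} Suppose that $D$ has at most $L^{0.52}$ elements in $[-L,L]$. Let $\varphi(\theta,\psi)=E\,e(\theta C_{D^c}+\psi M_{D^c})$. There is an absolute constant $\kappa>0$ such that for $|\theta|,|\psi|\le\frac12$,
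\[ |\varphi(\theta,\psi)|\le\exp\big(-\kappa L\min(1,\theta^2+L^2\psi^2)\big). \]
\end{lemma}

\begin{proof} Let $J$ be the set of integers in $[-L,L]$ outside $D$. For $k\in J$ we have $p_k(1-p_k)\ge1/6$. Hence $|\varphi|\le e^{-\Sigma}$, where $\Sigma=\sum_{k\in J}\|\theta+k\psi\|^2$.

Let $h=\lfloor\frac12\min(L,1/|\psi|)\rfloor$, so that $\|h\psi\|\ge\frac14\min(1,L|\psi|)$. At least $L$ values of $k$ have both $k$ and $k+h$ in $J$. For each of them the two corresponding terms of $\Sigma$ add up to at least $\|h\psi\|^2/2$. Thus $\Sigma\gg L\min(1,L^2\psi^2)$. This suffices unless $|\theta|\ge2L|\psi|$, and in that case every term of $\Sigma$ is at least $\theta^2/4$. \end{proof}

The next proposition shows that the conditioning has almost no effect on long hooks.

\begin{prop}\label{transfer} Let $T$ be a set of at most $\log N$ integers, each with $y(t)\le4$. If the event $\mathcal{A}$ is determined by the set of hooks with length in $T$, then
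\[ P_N(\mathcal{A})=P(\mathcal{A})\,(1+O(N^{-1/10}))+O\big(e^{-L^{0.01}}\big). \]
\end{prop}

\begin{proof} Let $B=\frac12L\log(L/4)$ and $R=\{k:|k|\ge B\}$. Every $t\in T$ is at least $2B$, so a hook of length $t$ has an end which is a defect in $R$.

We reveal the configuration in two stages. First reveal the sites of $R$. Then, for all $t\in T$, reveal $k-t$ for each bead $k\ge B$, and $k+t$ for each gap $k\le-B$. Let $D$ be the set of revealed sites, and let $\omega$ consist of $D$ and the values on $D$. Then $\omega$ determines $\mathcal{A}$. Given $\omega$, the sites outside $D$ are independent with their original laws. Put
\[ U=\sum_{k\in D}(\eta_k-p_k),\qquad V=\sum_{k\in D}k(\eta_k-p_k). \]
Call $\omega$ good if
\[ |D\setminus R|\le L^{0.52},\qquad |U|\le L^{0.28},\qquad |V|\le L^{1.3}. \]

We claim that $\omega$ is good outside an event of $P$-probability $O(Le^{-L^{0.02}})$. Outside such an event there is no defect with $|k|>L^{1.02}$, and then those sites contribute $O(1)$ to $U$ and $V$. The expected number of defects in $R$ is $O(\sqrt L)$. By the Chernoff bound we may assume that there are at most $L^{0.51}$, which gives the first condition. On the sites with $|k|\le L^{1.02}$, both $U$ and $V/L^{1.02}$ have terms bounded by $1$, and each stage contributes variance $O(L^{0.52})$. Apply Bernstein's inequality to the first stage, and then conditionally to the second. A deviation of $L^{0.28}/4$ has probability at most $\exp(-L^{0.03})$, and the claim follows. By (\ref{point}), $\omega$ is good outside an event of probability $O(e^{-L^{0.01}})$ under both $P$ and $P_N$.

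Fix a good $\omega$. Draw a fresh sample of the sites of the now fixed set $D$, and mark its statistics with primes. The variance bounds give $E'|U'|\ll L^{0.26}$ and $E'|V'|\ll L^{1.27}$. By Fourier inversion,
\begin{align*}
&P(C=0,M=N\mid\omega)-P(C=0,M=N)\\
&\quad=\iint\varphi(\theta,\psi)\,e(-\psi N)\,E'\big[e(\theta C_D+\psi M_D)-e(\theta C_D'+\psi M_D')\big]\,d\theta\,d\psi,
\end{align*}
the integral being over $[-\frac12,\frac12]^2$. Since $C_D-C_D'=U-U'$ and $M_D-M_D'=V-V'$, the expectation is $O(|\theta|L^{0.28}+|\psi|L^{1.3})$. Lemma \ref{fourier} shows that the integral is
\[ O\big(L^{-5/2}L^{0.28}+L^{-7/2}L^{1.3}\big)=O(L^{-2.2}). \]
By (\ref{point}) and Bayes' rule, $P_N(\omega)=P(\omega)(1+O(L^{-1/5}))$. Summing over the good $\omega$ in $\mathcal{A}$ completes the proof. \end{proof}

\section{Partitions and characters of the symmetric group}\label{lemmas}

Lemmas \ref{parts} and \ref{short} are standard in nature; compare \cite{Fr} and \cite{PS}. Lemma \ref{vanish} is the source of the new zeros. For a set $T$ of integers we write $q^T=\prod_{t\in T}q^t$. Note that $\sum_{t\in\I}q^t\le5$.

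\begin{lemma}\label{parts} Let $\mu$ have law $P_N$.
\begin{enumerate}
\item With probability $1-O(N^{-1/4})$, no part $t$ of $\mu$ has $y(t)<N^{-1/4}$, and no part in $\I$ is repeated.
\item Let $T,T'$ be disjoint subsets of $\I$ with $|T|\le\log N$. The probability that every element of $T$ and no element of $T'$ is a part of $\mu$ equals
\[ q^T\Big(\exp\Big(-\sum_{t\in T'}q^t\Big)+O(N^{-1/4})\Big). \]
\end{enumerate}
\end{lemma}

\begin{proof} There are $p(N-s)$ partitions of $N$ containing prescribed parts of total size $s$. The bound $p(N-s)\ll q^sp(N)$ holds for all $s$ (\cite{PS}, Proposition 3), and part 1 follows by a union bound.

If $s$ is a sum of at most $2\log N$ elements of $\I$, then $s\ll L\ell^2$, and (\ref{hr}) gives $p(N-s)/p(N)=q^s(1+O(\ell^4/L))$. Apply inclusion--exclusion over $T'$, and use the Bonferroni inequalities to truncate after $k=\lfloor\log N\rfloor$ terms. The probability in part 2 is then
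\[ q^T\Big(\prod_{t\in T'}(1-q^t)+O(\ell^4/L)+O(5^k/k!)\Big). \]
Since $\sum_{t\in\I}q^{2t}\ll1/L$, the result follows. \end{proof}

\begin{lemma}\label{short} The $P_N$-probability that $\lambda$ is a $t$-core for some $t$ with $y(t)>4$ is $O(\ell L^{-3/2})$. \end{lemma}

\begin{proof} The generating function of $t$-cores is $\prod_k(1-z^{kt})^t/(1-z^k)$. Also $p(N)q^N\asymp L^{-3/2}\prod_k(1-q^k)^{-1}$ (see \cite{PS}, Section 2). Hence
\[ P_N(H_t=0)\ll L^{3/2}\prod_k(1-q^{kt})^t\le L^{3/2}\exp\left(-\frac{t}{e^{t/L}-1}\right). \]
The function $t/(e^{t/L}-1)$ is decreasing, and is at least $4\log(L/4)$ at $t=L\log(L/4)$. So each of the $O(L\ell)$ relevant values of $t$ contributes $O(L^{-5/2})$. \end{proof}

\begin{lemma}\label{vanish} Let $s\ne t$ be parts of $\mu$. Suppose that $H_s(\lambda)=H_t(\lambda)=1$, that these two hooks share a bead or a gap, and that $H_{s+t}(\lambda)=0$. Then $\chi^\lambda(\mu)=0$. \end{lemma}

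\begin{proof} The Murnaghan--Nakayama rule allows the parts to be removed in any order. It therefore suffices to show that no hook of length $t$ exists after the bead at $x$ of the unique $s$-hook has been moved to $x-s$.

Such a hook cannot avoid both $x$ and $x-s$, for it would then be a $t$-hook of $\lambda$ disjoint from the $s$-hook. So it is $(x-s,x-s-t)$ or $(x+t,x)$. In the first case $(x,x-s-t)$ is a hook of $\lambda$, and in the second case $(x+t,x-s)$ is. Both contradict $H_{s+t}(\lambda)=0$. \end{proof}

\section{Stein's method and long hooks}\label{hooks}

We now prove Theorem \ref{main}, beginning with some properties of the approximating law.

\begin{lemma}\label{F} Suppose that $r\le\log N$ and $\frac12N^{-1/4}\le y_j\le4$ for all $j$. Then all $m_S$ are positive and $F=\exp(-\sum_Sm_S)$. Moreover
\[ \prod_jF(y_j)\le F(y_1,\dots,y_r)\le\min_jF(y_j),\qquad \Big|y_j\frac{\partial\log F}{\partial y_j}\Big|\ll\ell. \]
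\end{lemma}

\begin{proof} Let
\[ \sigma_j=\sum_{S\ni j,\ |S|\ge2}m_S=2\int_0^\infty\frac{y_j}{y_j+u}\Big(1-\prod_{i\ne j}\frac{u}{y_i+u}\Big)du. \]
The factor in parentheses is at most $\min(1,4r/u)$, so $\sigma_j\le2y_j\log(8er/y_j)$. Thus
\[ m_{\{j\}}=y_j\log(L/y_j)-\sigma_j\ge y_j\log\frac{Ly_j}{64e^2r^2}>0. \]
The bracket in the definition of $F$ equals $\sum_{|S|\ge2}(|S|-1)\nu_u(S)$. This gives the formula $F=\exp(-\sum_Sm_S)$ and the lower bound. The upper bound holds since $\sum_Sm_S\ge\sum_{S\ni j}m_S$. Differentiating under the integral shows that $|y_j\,\partial\log F/\partial y_j|\le\sigma_j+O(\ell)\ll\ell$. \end{proof}

Fix $t_1,\dots,t_r$ as in Theorem \ref{main}. In this section only hooks of these lengths are considered, and until Proposition \ref{clumps} we work under $P$.

Let $A=L\ell/2$. The {\it anchor} of a hook $(x,x-t)$ is its bead $x$ if $x\ge A$, and its gap $x-t$ otherwise. Anchors of the first kind are positive and those of the second kind are negative. For an integer $a$, let $S_a$ be the set of $j$ such that $a$ anchors a hook of length $t_j$. For $S\ne\emptyset$ let $X_S$ be the number of $a$ with $S_a=S$. Then
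\begin{equation}\label{sum}
H_{t_j}=\sum_{S\ni j}X_S.
\end{equation}

\begin{prop}\label{overlap} Let $\Delta$ be the expected number of pairs of hooks which share a site but have different anchors. Then $\Delta\ll r^2L^{-1/2}$. \end{prop}

\begin{proof} Fix the two lengths $s,t$, and recall that $q^s,q^t\le4/L$. The common site is a gap of both hooks or a bead of both.

If it is a gap, then one of the two beads, say that of the $s$-hook, is at some $x\ge A$. By (\ref{mean}) this case contributes at most $\sum_{x\ge A}p_xq^t\ll q^A=L^{-1/2}$.

If it is a bead $x$, then $x<A$. This case contributes at most $\sum_{x<A}q^se^{(x-t)/L}\ll e^{A/L}q^t\ll L^{-1/2}$. \end{proof}

\begin{prop}\label{means} $\sum_{S\ne\emptyset}|EX_S-m_S|\ll r^3L^{-1/2}$. \end{prop}

\begin{proof} For $a>0$, let $\tilde S_a$ be the set of $j$ such that $a$ is the bead of a hook of length $t_j$. For $a<0$ define $\tilde S_a$ in the same way with the gap. Then $S_a\subseteq\tilde S_a$. If $|\tilde S_a|\ge2$ and $S_a\ne\tilde S_a$, then two hooks through $a$ have different anchors. Hence
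\[ \sum_{|S|\ge2}\Big|EX_S-\sum_{a\ne0}P(\tilde S_a=S)\Big|\le2\Delta. \]

For $a>0$ we have $1-p_{a-t_j}=p_{-a+t_j}=y_j/(y_j+y(a))$. By independence, for $S\neq\emptyset$,
\[ \sum_{a\ne0}P(\tilde S_a=S)=2\sum_{a\ge1}p_a\,\nu_{y(a)}(S). \]
We compare this with the integral defining $m_S$. On the interval $y(a+1)\le u\le y(a)$ we have $\nu_u(S)=\nu_{y(a)}(S)(1+O(r/L))$. The weight $p_a$ is at most a constant times the length of this interval. When $y(a)\le\sqrt L$ it is the length times $1+O(L^{-1/2})$. Finally
\[ \sum_{|S|\ge2}\nu_u(S)\le\sum_{i<j}\frac{y_iy_j}{(y_i+u)(y_j+u)}. \]
The right side has integral $O(r^2)$ over $(0,\infty)$, and $O(r^2L^{-1/2})$ over $(\sqrt L/2,\infty)$. It follows that $\sum_{|S|\ge2}|EX_S-m_S|\ll r^2L^{-1/2}$.

For the singletons, (\ref{mean}) and (\ref{sum}) give
\[ \sum_{S\ni j}EX_S=EH_{t_j}=y_j\log(L/y_j)+O(\ell/L)=\sum_{S\ni j}m_S+O(\ell/L). \]
So $|EX_{\{j\}}-m_{\{j\}}|\ll r^2L^{-1/2}$ for each $j$. \end{proof}

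The set $S_a$ depends only on the site $a$ and on at most $r$ sites of the form $a\pm t_j$. Write $a\sim a'$ if $a\ne a'$ and these two collections of sites meet. Each $a$ has $O(r^2)$ neighbors. Let $\pi_a=P(S_a\ne\emptyset)$.

\begin{prop}\label{error} We have $\pi_a\le4r/L$, and
\[ \sum_a\pi_a^2+\sum_{a\sim a'}\big(\pi_a\pi_{a'}+P(S_a\ne\emptyset,\,S_{a'}\ne\emptyset)\big)\ll r^2L^{-1/2}. \]
\end{prop}

\begin{proof} Let $\rho_a$ be the expected number of hooks anchored at $a$. By (\ref{mean}), $\pi_a\le\rho_a\le4r/L$ and $\sum_a\rho_a\ll r\ell$. Hence
\[ \sum_a\rho_a^2+\sum_{a\sim a'}\rho_a\rho_{a'}\ll r^4\ell/L. \]
If $S_a$ and $S_{a'}$ are both nonempty, there is a pair of hooks anchored at $a$ and $a'$. Disjoint pairs contribute at most $\rho_a\rho_{a'}$, by independence. Pairs which share a site contribute at most $2\Delta$ in all. Now use Proposition \ref{overlap} and $r\le\log N$. \end{proof}

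\begin{prop}\label{clumps} Under $P_N$, the family $(X_S)$ is within total variation distance $O(N^{-1/10})$ of $(\Pi_S)$. \end{prop}

\begin{proof} Under $P$, apply Theorem \ref{stein} to the indicators of the events $S_a=S$, for $S\ne\emptyset$. The neighborhood of $(a,S)$ consists of all $(a',S')$ with $a'=a$ or $a'\sim a$. Two distinct events with the same $a$ are disjoint, so Proposition \ref{error} gives $b_1+b_2\ll r^2L^{-1/2}$. Thus $(X_S)$ is within this distance of independent Poisson variables with means $EX_S$. Changing the means to $m_S$ costs $O(r^3L^{-1/2})$, by Proposition \ref{means}. Proposition \ref{transfer} then passes from $P$ to $P_N$. \end{proof}

For the relative error we use Suen's inequality.

\begin{lemma}\label{suen} (\cite{Su}; see \cite{AS}, Section 8.7) Consider finitely many events $\mathcal{A}_a$, with probabilities $\pi_a<1$, each determined by some members of a family of independent variables. Suppose that $a\sim a'$ whenever two distinct events use a common variable. Then
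\[ \left|\frac{P(\text{no }\mathcal{A}_a\text{ occurs})}{\prod_a(1-\pi_a)}-1\right|\le e^{2\Theta}-1, \]
where
\[ \Theta=\sum_{a\sim a'}\big(P(\mathcal{A}_a\cap\mathcal{A}_{a'})+\pi_a\pi_{a'}\big)\prod_{b\sim a\text{ or }b\sim a'}(1-\pi_b)^{-1}. \]
\end{lemma}

We can now finish the proof of Theorem \ref{main}.

\begin{proof} Positivity of the $m_S$ is in Lemma \ref{F}. Part 1 follows from Proposition \ref{clumps} and (\ref{sum}).

For part 2, apply Lemma \ref{suen} to the events $S_a\ne\emptyset$ with $|a|\le k$, and let $k\to\infty$. Each product in $\Theta$ is $1+O(r^3/L)$, so $\Theta\ll r^2L^{-1/2}$ by Proposition \ref{error}. Also $\sum_a\pi_a=\sum_SEX_S$. Using Proposition \ref{means} and Lemma \ref{F}, we obtain
\[ P(H_{t_1}=\cdots=H_{t_r}=0)=\exp\Big(-\sum_Sm_S+O(r^3L^{-1/2})\Big)=F\cdot(1+O(N^{-1/5})). \]
Now apply Proposition \ref{transfer}. Its additive error is negligible, since $F\ge\exp(-O(\ell^2))$ by Lemma \ref{F}. \end{proof}

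\section{Asymptotic numbers of zeros in the character table}\label{count}

In this section $\lambda$ and $\mu$ are independent with law $P_N$. By Lemmas \ref{parts} and \ref{short}, outside an event of probability $O(N^{-1/4})$,
\begin{equation}\label{inside}
\text{every part $t$ of $\mu$ for which $\lambda$ is a $t$-core lies in $\I$.}
\end{equation}
For $T\subseteq\I$, write $F_T$ for the value of $F$ at the points $y(t)$, $t\in T$.

\begin{lemma}\label{riemann} For $1\le r\le\log N$,
\[ \sum_{T\subseteq\I,\ |T|=r}q^TF_T=\frac1{r!}\left(\int_{Q_r}F+O(5^rN^{-1/4})\right). \]
\end{lemma}

\begin{proof} Attach to $t$ the interval $[y(t+1),y(t)]$, whose length is $q^t(1+O(1/L))$. By Lemma \ref{F}, on a product of $r$ such intervals $F$ is at most $1$ and varies by a factor $1+O(r\ell/L)$. The products with a repeated interval, together with those meeting the boundary of $[N^{-1/4},4]^r$, have volume $O(r^24^r/L)$. Finally $F\le1/L$ wherever some coordinate lies in $[1,4]$. \end{proof}

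For $r\le2$ the same argument applies when the coordinates are ordered, and when $F$ is multiplied by $e^{-y}$ or by $c(x,y)$. For the latter, note that $0\le x\,\partial c/\partial x\le c$.

We record two more estimates. By Lemma \ref{F}, on $[N^{-1/4},4]^3$,
\begin{equation}\label{three}
F(x,y,z)\le e^{-\ell(x+y+z)/6}.
\end{equation}
Next, $c(x,y)\le x+y$. So for $0<x\le y\le1$, formula (\ref{two}) gives
\begin{equation}\label{expand}
F(y)=e^{-\ell y}\big(1+O(y\log(e/y))\big),\qquad F(x,y)=e^{-\ell(x+y)}\big(1+O(y\log(e/y))\big).
\end{equation}

We first prove Theorem \ref{zeros}.

\begin{proof} Let $K$ be the number of $t\in\I$ such that $t$ is a part of $\mu$ and $\lambda$ is a $t$-core. By (\ref{inside}),
\[ Z_{II}/p(N)^2=\Pr(K\ge1)+O(N^{-1/4}). \]
For $r\le\log N$, Lemma \ref{parts}, Theorem \ref{main} and Lemma \ref{riemann} give
\begin{equation}\label{moments}
E\binom Kr=(1+O(N^{-1/10}))\sum_{|T|=r}q^TF_T=\frac1{r!}\left(\int_{Q_r}F+O(5^rN^{-1/10})\right).
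\end{equation}
Let $k=\lfloor\log N\rfloor$. By the Bonferroni inequalities, $\Pr(K\ge1)$ differs from $\sum_{r=1}^k(-1)^{r-1}E\binom Kr$ by at most $E\binom Kk\ll5^k/k!$. This proves part 1 for $Z_{II}$, and the case of $Z_{III}$ follows from Theorem \ref{ps}.

For part 2, by (\ref{inside}) and part 1 of Lemma \ref{parts} we may assume that $\mu_1,\mu_2$ are the two largest elements $s>t$ of $\I$ which are parts of $\mu$. Apply part 2 of that lemma with $T=\{s,t\}$ and $T'=\{v\in\I:v>t,\ v\ne s\}$. It shows that a given pair $s>t$ occurs with probability
\[ q^{s+t}\big(e^{-y(t)}+O(N^{-1/4})\big). \]
By Theorem \ref{main}, $\lambda$ is a $t$-core but not an $s$-core with probability $F_{\{t\}}-F_{\{s,t\}}+O(N^{-1/10})$. Summing over $s>t$ proves part 2. The same argument with one part gives the formula announced in \cite{PS},
\begin{equation}\label{typeone}
Z_I/p(N)^2=\int_{Q_1}e^{-y}F(y)\,dy+O(N^{-1/10}).
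\end{equation}

For part 3, insert (\ref{expand}) in part 2. This gives
\[ \frac{Z^*}{p(N)^2}=\iint_{0<x<y}\big(e^{-\ell y}-e^{-\ell(x+y)}\big)\,dx\,dy+O\left(\frac{\log\ell}{\ell^3}\right)=\frac1{2\ell^2}+O\left(\frac{\log\ell}{\ell^3}\right). \]
By (\ref{three}) and (\ref{moments}), $E\binom K3\ll\ell^{-3}$. So the Bonferroni inequalities, (\ref{typeone}) and (\ref{expand}) yield
\begin{align*}
\frac{Z_{II}-Z_I}{p(N)^2}&=\int_{Q_1}(1-e^{-y})F(y)\,dy-\frac12\int_{Q_2}F+O(\ell^{-3})\\
&=\frac1{\ell^2}-\frac1{2\ell^2}+O\left(\frac{\log\ell}{\ell^3}\right).
\end{align*}
Since $\ell=\frac12\log N+O(1)$, the theorem follows. \end{proof}

Next we prove Theorem \ref{new}.

\begin{proof} Call a pair $\{s,t\}\subseteq\I$ {\it tied} if $H_s(\lambda)=H_t(\lambda)=1$ and the two hooks have the same anchor. Let $\mathcal{E}$ be the event that two distinct parts of $\mu$ are tied, and that every other part size $v\in\I$ of $\mu$ has $H_v(\lambda)\ge2$.

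On $\mathcal{E}$, no part of $\mu$ in $\I$ makes $(\lambda,\mu)$ of type II. By (\ref{inside}) and Theorem \ref{ps}, the probability that $\mathcal{E}$ holds and $(\lambda,\mu)$ is of type III is $O(N^{-1/4})$. For $s,t\in\I$, Proposition \ref{transfer} and (\ref{mean}) give $P_N(H_{s+t}\ge1)\ll\ell/L$. So with probability $1-O(\ell/L)$, no sum of two distinct parts of $\mu$ in $\I$ is a hook length of $\lambda$. Lemma \ref{vanish} now shows that
\[ (Z-Z_{III})/p(N)^2\ge\Pr(\mathcal{E})-O(N^{-1/4}). \]

Let $Y$ be the number of tied pairs of part sizes of $\mu$. Let $Y'$ be the number of ways to choose such a pair and a third part size $v\in\I$ with $H_v\le1$. If some tied pair admits no such $v$, then it is the only tied pair and $\mathcal{E}$ holds. Otherwise $Y'\ge Y$. Hence $\Pr(\mathcal{E})\ge EY-EY'$.

Apply Proposition \ref{clumps} to the lengths $s,t$. They are tied when $X_{\{1,2\}}=1$ and $X_{\{1\}}=X_{\{2\}}=0$. This has probability $c(y(s),y(t))F_{\{s,t\}}+O(N^{-1/10})$. By Lemma \ref{parts}, (\ref{expand}) and the homogeneity of $c$,
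\begin{align*}
EY&=\frac12\int_{Q_2}cF+O(N^{-1/10})\\
&=\frac{1}{2\ell^3}\int_0^\infty\!\!\int_0^\infty c(x,y)e^{-x-y}\,dx\,dy+O\left(\frac{\log\ell}{\ell^4}\right).
\end{align*}
Substituting $x+y=z$ and $x-y=zw$, we find
\[ \frac12\int_0^\infty\!\!\int_0^\infty c(x,y)e^{-x-y}\,dx\,dy=\int_0^1\frac{(1-w^2)\operatorname{artanh}w}{w}\,dw=\frac{\pi^2}8-\frac12. \]

Now apply Proposition \ref{clumps} to three lengths $s,t,v$, and let $x,y,z$ be their $y$-values. Suppose that $\{s,t\}$ is tied and $H_v\le1$. Then either $X_{\{1,2,3\}}=1$, or $X_{\{1,2\}}=1$ and $X_{\{3\}}\le1$, and in each case all other $X_S$ vanish. We have $m_{\{1,2\}}+m_{\{1,2,3\}}=c(x,y)\le x+y$ and $m_{\{3\}}\le2\ell z$. So the probability of this event is at most
\[ (x+y)(1+2\ell z)F(x,y,z)+O(N^{-1/10}). \]
Summing with the weights $q^{s+t+v}$ and using (\ref{three}) gives $EY'\ll\ell^{-4}$. Thus
\[ \Pr(\mathcal{E})\ge\frac{\pi^2-4}{8\ell^3}+O\left(\frac{\log\ell}{\ell^4}\right), \]
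and the theorem follows. \end{proof}

\section{The least missing hook length}\label{least}

This section proves Theorem \ref{mex}. Here implied constants may depend on $x$ and $r$.

\begin{proof} Let $W_z=(z+1)\prod_{u_i\le z}u_i/(u_i+1)$. The exponential formula for a Poisson process gives
\[ EW_z^r=\exp\int_0^z\Big[\Big(\frac{u}{u+1}\Big)^r-1+\frac{r}{u+1}\Big]du. \]
As $z\to\infty$ this increases to $\exp\big(r(\frac12+\cdots+\frac1r)\big)\le r^r$, as one sees from the substitution $w=u/(u+1)$. The process $W_z$ has independent multiplicative increments of mean one. So it is a martingale with bounded moments of every order, and it converges almost surely and in all moments. The event $W=0$ is a tail event and $EW=1$, so $W>0$ almost surely.

Write $F(y_1,\dots,y_r)=G(y_1,\dots,y_r)\prod_jL^{-y_j}$. The function $G$ is continuous and does not depend on $N$. By the preceding paragraph,
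\[ G(1,\dots,1)=E(WW')^r\le r^{2r}. \]

The inequality $t\le L\ell+\frac L\ell(\log\ell+x)$ is equivalent to $y(t)\ge\zeta$, where $\zeta=\exp(-(\log\ell+x)/\ell)$. Let $K$ be the number of $t$ with $\zeta\le y(t)\le4$ for which $\lambda$ is a $t$-core. By Lemma \ref{short}, the probability in the theorem is $P_N(K=0)+o(1)$.

Consider the measure which puts mass $L^{-y(t)}$ at $y(t)$ for each $t$ in this range. Its total mass is
\[ (1+o(1))\,L\int_\zeta^4L^{-y}\,\frac{dy}{y}=(1+o(1))\frac{L^{1-\zeta}}{\ell}\longrightarrow e^x. \]
It concentrates at $y=1$, and its largest atom tends to zero. Hence part 2 of Theorem \ref{main} gives, for each fixed $r$,
\[ E\big[K(K-1)\cdots(K-r+1)\big]\longrightarrow e^{rx}G(1,\dots,1)=E(e^xWW')^r. \]
These are the factorial moments of a Poisson variable with random mean $e^xWW'$. Its $r$th ordinary moment is at most $(\kappa r)^{2r}$, with $\kappa$ depending only on $x$. By Carleman's criterion for the Stieltjes moment problem, its law is determined by its moments among laws on $[0,\infty)$. So $K$ converges to it in distribution, and $P_N(K=0)\to E\exp(-e^xWW')$. \end{proof}

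\end{document}
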